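\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\Di}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Co}{\mathbb C}
\newcommand{\Ex}{\mathbf E}
\newcommand{\Pb}{\mathbf P}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{C}[Th]{Corollary}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{R}[Th]{Remark}
\newtheorem*{Problem}{Problem}
\begin{document}

\title[The Operator Corona Problem]{The Operator Corona Problem of Sz.-Nagy and the Uniform Fatou Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Operator corona problem, Fatou theorem, Hardy martingale, maximal ideal space}
\subjclass[2020]{Primary 30H80. Secondary 46B20, 47A56, 60G46}

\begin{abstract}
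We determine for which classes of data the Sz.-Nagy operator corona problem in Banach spaces is solvable. For a convex class stable under affine contractions and self-maps of the disk, the operator corona theorem holds with bounds if and only if the class satisfies a uniform version of Fatou's theorem on boundary values. As a consequence, the problem is solvable for all data factoring through a noncommutative $L^1$ space, and it is solvable for all data factoring through a Banach lattice exactly when the lattice has finite cotype.
\end{abstract}

\maketitle

\section{Formulation of Main Results}
\subsection{}
Let $\Di$ be the unit disk, $\T$ the unit circle and $m$ the normalized Lebesgue measure on $\T$. All Banach spaces are complex. We write $H^\infty(E)$ for the space of bounded holomorphic functions from $\Di$ to a Banach space $E$, and $L(X_1,X_2)$ for the space of bounded operators $X_1\to X_2$. A function $F\in H^\infty(L(X_1,X_2))$ satisfies the {\em corona condition with constant $M$} if every $F(z)$, $z\in\Di$, has a left inverse of norm at most $M$. By a {\em left inverse of $F$} we mean a function $G\in H^\infty(L(X_2,X_1))$ with $GF\equiv I$.

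\begin{Problem}
For which $F$ does the corona condition imply the existence of a left inverse?
\end{Problem}

Sz.-Nagy \cite{SN} asked whether the implication always holds in Hilbert spaces. It does if $\dim X_1<\infty$, a case that contains Carleson's corona theorem \cite{C}, but Treil \cite{T1}, \cite{T2} showed that it fails in general. The subsequent positive results restrict the values of $F$. In Hilbert spaces they cover Hilbert--Schmidt perturbations of left invertible constants \cite{T3} and functions obeying a curvature condition \cite{TW}. In Banach spaces, Vitse \cite{V} treated uniform limits of functions with finite-dimensional ranges. Brudnyi \cite[Th.~1.5]{Br2} treated the space $H^\infty_{\rm comp}$ of all functions with relatively compact ranges, by means of Banach vector bundles on the maximal ideal space $M(H^\infty)$. Our purpose is to replace compactness by a necessary and sufficient condition.

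Let $\F$ be a family of holomorphic functions on $\Di$ with values in the closed unit balls of Banach spaces. We set
\[
\alpha_n(\F):=\sup\frac1n\sum_{k=1}^n\int_\T\|f(r_k\zeta)-f(r_{k-1}\zeta)\|\,dm(\zeta),
\]
the supremum being taken over $f\in\F$ and $0\le r_0<\dots<r_n<1$. We say that $\F$ {\em satisfies the uniform Fatou theorem} if $\alpha_n(\F)\to0$. Thus the dilations of each $f\in\F$ converge in $L^1$, with a bound on the number of their large fluctuations that does not depend on $f$.

An {\em admissible class} $\K$ assigns to every Banach space $E$ a convex subset $\K(E)$ of the closed unit ball of $H^\infty(E)$ so that
\[
f\in\K(E)\quad\Longrightarrow\quad A\circ f\circ\varphi\in\K(E')
\]
for every holomorphic $\varphi:\Di\to\Di$ and every affine map $A:E\to E'$, $A(x)=a+Tx$, with $\|a\|+\|T\|\le1$. Any family $\F$ generates an admissible class. It consists of the finite convex combinations of the functions $A\circ f\circ\varphi$, $f\in\F$.

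\begin{Th}\label{main}
For an admissible class $\K$ the following are equivalent.
\begin{itemize}
\item[(a)] For every $M$ there is $C$ such that, for all $X_1,X_2$, every $F\in\K(L(X_1,X_2))$ satisfying the corona condition with constant $M$ has a left inverse of norm at most $C$.
\item[(b)] The same is true for the spaces $X_1=\ell^1_d$, $X_2=\ell^1_{d+1}$, with $C$ independent of $d$.
\item[(c)] $\K$ satisfies the uniform Fatou theorem.
\end{itemize}
\end{Th}

The sufficiency comes from an explicit estimate for a single function. Let $B_t$ be planar Brownian motion and $\sigma$ its exit time from $\Di$. By $\Pb_z$ and $\Ex_z$ we denote probability and expectation for $B_0=z$. For $f\in H^\infty(E)$ let $J_\eps(f)$ be the supremum of all $n$ for which there are times $s_1<s_1'\le s_2<s_2'\le\dots\le s_n<s_n'<\sigma$ with $\|f(B_{s_k'})-f(B_{s_k})\|>\eps$ for all $k$. We set
\[
N_\eps(f):=\sup_{z\in\Di}\Ex_zJ_\eps(f).
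\]
For scalar functions, the finiteness of $N_\eps$ is the Brownian counterpart of the quantitative Fatou theorem in \cite[Ch.~VIII, \S6]{Ga}.

\begin{Th}\label{estimate}
Let $F\in H^\infty(L(X_1,X_2))$, $\|F\|\le1$, satisfy the corona condition with constant $M\ge1$. If $N:=N_{1/(6M)}(F)$ is finite, then $F$ has a left inverse of norm at most $(8M)^{N+2}$.
\end{Th}

Let $H^\infty_{\rm Fat}(E)$ consist of all $f\in H^\infty(E)$ with $N_\eps(f)<\infty$ for every $\eps>0$. This is the largest space of data in the following sense.

\begin{C}\label{maximal}
$H^\infty_{\rm Fat}(E)$ is a closed subspace of $H^\infty(E)$ containing $H^\infty_{\rm comp}(E)$. Every $F\in H^\infty_{\rm Fat}(L(X_1,X_2))$ satisfying the corona condition has a left inverse. A function $f$ with $\|f\|\le 1$ belongs to $H^\infty_{\rm Fat}(E)$ if and only if it belongs to some admissible class with property {\rm(a)}.
\end{C}

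\subsection{}
We say that a Banach space $Z$ satisfies the uniform Fatou theorem if the unit ball of $H^\infty(Z)$ does. A function $F$ {\em factors through $Z$} if $F=F_0+T\circ f$, where $F_0$ is constant, $f\in H^\infty(Z)$ and $T:Z\to L(X_1,X_2)$ is bounded and linear. For example, this is so if $F$ takes values in a subspace isomorphic to $Z$.

\begin{Th}\label{spaces}
A Banach space $Z$ satisfies the uniform Fatou theorem if and only if every $F$ that factors through $\ell^1(Z)$ and satisfies the corona condition has a left inverse.
\end{Th}

\begin{C}\label{examples}
The corona condition implies left invertibility for all $F$ factoring through $Z$ in each of the following cases:
\begin{itemize}
\item[(1)] $Z$ is superreflexive;
\item[(2)] $Z$ is the predual of a von Neumann algebra (e.g., $L^1$, a space of measures, or the trace class);
\item[(3)] $Z$ is a Banach lattice of finite cotype.
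\end{itemize}
If $Z$ has no finite cotype, the implication fails already for $X_1=X_2=\ell^2$.
\end{C}

So for Banach lattices finite cotype is the exact condition, also in the original Hilbert space setting of Sz.-Nagy. The lattice $(\bigoplus_n\ell^\infty_n)_{\ell^2}$ shows that reflexivity does not suffice.

\begin{C}\label{algebras}
Let $\mathfrak A$ be a unital Banach algebra satisfying the uniform Fatou theorem, e.g., the measure algebra of a locally compact group. Let $f_1,\dots,f_k\in H^\infty(\mathfrak A)$. If the equations $\sum_i g_if_i(z)=1$, $z\in\Di$, have uniformly bounded solutions in $\mathfrak A$, then $\sum_ig_if_i=1$ has a solution in $H^\infty(\mathfrak A)$.
\end{C}

For $\mathfrak A=H^\infty$ the same conclusion would give the corona theorem on the bidisk, to which a counterexample is presented in the recent preprint \cite{PWY}.

The method also yields a criterion for arbitrary $F$. For Bezout equations with values in a uniform algebra it is due to Brudnyi \cite{Br1}, see also \cite[Th.~7.1]{Br3}.

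\begin{Th}\label{local}
A function $F\in H^\infty(L(X_1,X_2))$ has a left inverse if and only if every point of $M(H^\infty)$ has an open neighbourhood $U$ such that $F$ has a bounded holomorphic left inverse on $U\cap\Di$.
\end{Th}

\begin{R}
{\rm (1) The counterexamples behind Theorems \ref{main} and \ref{spaces} act on $\ell^1$ spaces and are obtained by averaging. We do not claim that for general $Z$ they can be realized in Hilbert spaces, or that $\ell^1(Z)$ can be replaced by $Z$ in the necessity part. For $F\in H^\infty_{\rm comp}$ the theorem of \cite{Br2} gives, in addition, a left inverse with relatively compact range.

(2) The use of holomorphic martingales in corona problems, and the projection back to the disk, go back to Varopoulos \cite{Va}; see also \cite{Ar}, \cite{Mu}. The damping by outer functions in Section~3 is modelled on Jones \cite{J}. Matrices of size $(d+1)\times d$ with unbounded corona constants were first constructed by Treil \cite{T2}. The main new step is Section~5, where random rotations extract such matrices from any class that violates the uniform Fatou theorem.}
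\end{R}

\section{Preliminary Results}
\subsection{Hardy martingales}
We use a continuous version of Hardy martingales, cf. \cite{Gar}. Consider the compact set
\[
\Delta_n:=\{\zeta\in\bar\Di^n\,;\ \zeta_{k+1}\ne0\Rightarrow|\zeta_k|=1,\ 1\le k<n\}.
\]
Let $\A_n(E)$ be the space of continuous maps $g:\Delta_n\to E$ that are holomorphic on each disk
\begin{equation}\label{disks}
\{(\tau,\lambda,0,\dots,0)\,;\ \lambda\in\Di\},\qquad\tau\in\T^{k-1},\quad1\le k\le n.
\end{equation}
For $\tau\in\T^n$ we set $g_k(\tau):=g(\tau_1,\dots,\tau_k,0,\dots,0)$ and $d_kg:=g_k-g_{k-1}$. Norms $\|\cdot\|_p$ and integrals of these functions refer to the Haar measure on $\T^n$.

By the mean value property $(g_k)$ is a martingale and $g$ is the Poisson integral of $g|_{\T^n}$. The Fourier spectrum of $g|_{\T^n}$ lies in the set $\Lambda_n$ consisting of $0$ and of all $\kappa\in\mathbb Z^n$ whose last nonzero coordinate is positive. Conversely, if this coordinate is $\kappa_l$, the character $\tau^\kappa$ extends to an element $e_\kappa\in\A_n(\Co)$, equal to $\zeta_1^{\kappa_1}\cdots\zeta_l^{\kappa_l}$ if $\zeta_l\ne0$ and to $0$ otherwise. Fej\'er means show that trigonometric polynomials with spectrum in $\Lambda_n$ are dense in $\A_n(E)$, with no increase of the norm. Every real trigonometric polynomial $u$ is the real part of such a polynomial, namely of
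\[
u^\sharp:=\hat u(0)+2\sum_{\kappa\in\Lambda_n\setminus\{0\}}\hat u(\kappa)e_\kappa.
\]

To return to the disk we use the standard lacunary substitution, cf. \cite{Bo}, \cite{E}. Let $R\ge2$ be an integer and $z=t\zeta$, where $0\le t\le1$, $\zeta\in\T$. Let $j$ be the least index in $\{1,\dots,n\}$ with $t^{R^j}<1-R^{-1/2}$, and $j:=n$ if there is none. We define
\[
\pi_R(z):=(\zeta^R,\dots,\zeta^{R^{j-1}},z^{R^j},0,\dots,0)\in\Delta_n.
\]
On $\T$ we have $\pi_R(\zeta)=(\zeta^R,\dots,\zeta^{R^n})$. Testing on characters shows that the image of $m$ under $\pi_R$ converges weakly to the Haar measure on $\T^n$ as $R\to\infty$.

\begin{Lm}\label{unfold}
For every $g\in\A_n(E)$ there are $E$-valued polynomials $\varphi_R$ such that $\sup_{\bar\Di}\|\varphi_R-g\circ\pi_R\|\to0$ as $R\to\infty$.
\end{Lm}
\begin{proof}
By linearity and density it suffices to consider $g=e_\kappa$, $\kappa\ne0$. Let $\kappa_l$ be the last nonzero coordinate of $\kappa$. For large $R$ we have $D:=\sum_i\kappa_iR^i\ge R^l/2$, and we take $\varphi_R(z):=z^D$. Both functions vanish at $0$. Let $z\ne0$. If $l\le j$, then
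\[
z^D=e_\kappa(\pi_R(z))\prod_{i<j}\bigl(t^{R^i}\bigr)^{\kappa_i},
\]
and the product tends to $1$ uniformly. If $l>j$, then $e_\kappa(\pi_R(z))=0$ and $|z^D|\le(1-R^{-1/2})^{R/2}\to0$.
\end{proof}
In particular, if $g$ takes values in the open unit ball, then so does $\varphi_R|_{\bar\Di}$ for large $R$.

\subsection{Stopping times}\label{stop}
Fix $f\in H^\infty(E)$, $\eps>0$ and a dense sequence $(a_j)$ in $\Di$. Let $U_j$ be the component containing $a_j$ of the set $\{z\in\Di\,;\,\|f(z)-f(a_j)\|<2\eps\}$. It is simply connected by the maximum principle. For $z\in\Di$ let $j(z)$ be the least $j$ such that $z\in U_j$ and $\|f(z)-f(a_j)\|<\eps$. This is a Borel function of $z$.

We set $t_0:=0$. If $t_k<\sigma$, let $t_{k+1}$ be the first time after $t_k$ at which $B_t$ leaves $U_{j(B_{t_k})}$. Otherwise let $t_{k+1}:=\sigma$. Let $\nu$ be the number of $k\ge1$ with $t_k<\sigma$. For each such $k$ we have $\|f(B_{t_k})-f(B_{t_{k-1}})\|>\eps$. On each interval $[t_k,t_{k+1})$ the oscillation of $f(B_t)$ is at most $4\eps$. Hence
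\begin{equation}\label{count}
J_{4\eps}(f)\le\nu\le J_\eps(f).
\end{equation}

\subsection{Equivalent forms of the uniform Fatou theorem}
For a family $\F$ we set
\[
\beta_n(\F):=\sup\frac1n\sum_{k=1}^n\|d_k(f\circ w)\|_1,
\]
where $f\in\F$ and $w\in\A_n(\Co)$ takes values in $\Di$. For a Banach space $Z$ we define $\beta_n(Z)$ in the same way, with $f\circ w$ replaced by an arbitrary element of the unit ball of $\A_n(Z)$.

\begin{Proposition}\label{equiv}
Let $\F$ be stable under composition with holomorphic self-maps of $\Di$. The following are equivalent:
\begin{itemize}
\item[(i)] $\alpha_n(\F)\to0$;
\item[(ii)] $\beta_n(\F)\to0$;
\item[(iii)] $\sup_{f\in\F}N_\eps(f)<\infty$ for every $\eps>0$.
\end{itemize}
If $\F$ is the unit ball of $H^\infty(Z)$, they are also equivalent to $\beta_n(Z)\to0$.
\end{Proposition}
\begin{proof}
(i)$\Rightarrow$(ii). Given $f$ and $w$, apply Lemma \ref{unfold} to $w$. Set $r_0:=0$ and $r_k:=(1-R^{-1/2})^{R^{-k}}$. As $R\to\infty$,
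\[
\pi_R(r_k\zeta)-(\zeta^R,\dots,\zeta^{R^k},0,\dots,0)\to0\quad\text{uniformly in }\zeta\in\T.
\]
Therefore
\[
\int_\T\|f(\varphi_R(r_k\zeta))-f(\varphi_R(r_{k-1}\zeta))\|\,dm(\zeta)\to\|d_k(f\circ w)\|_1,
\]
and so $\beta_n(\F)\le\alpha_n(\F)$. If $\F$ is the unit ball of $H^\infty(Z)$, we apply the lemma directly to elements of the open unit ball of $\A_n(Z)$ and get $\beta_n(\F)\le\beta_n(Z)\le\alpha_n(\F)$.

(ii)$\Rightarrow$(iii). Fix $f\in\F$, $\eps>0$ and $z\in\Di$, and use the notation of subsection \ref{stop}. For $a\in\Di$ let $\psi_a:\Di\to U_{j(a)}$ be the conformal map with $\psi_a(0)=a$, $\psi_a'(0)>0$. For $a\in\T$ let $\psi_a\equiv a$. Using radial limits, define Borel functions on $\T^n$ by
\[
z_0:=z,\qquad z_k(\tau):=\psi_{z_{k-1}(\tau)}(\tau_k).
\]
By conformal invariance and the strong Markov property, $(z_k)$ has the same distribution as $(B_{t_k})$. It is a martingale, and the spectrum of $z_n$ lies in $\Lambda_n$.

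Multiplying the Fej\'er means of $z_n$ by constants increasing to $1$, we obtain $\Di$-valued functions $w\in\A_n(\Co)$ such that, along a subsequence, $w_k\to z_k$ a.e. for all $k\le n$. On the set $\{z_n\in\Di\}$, which has measure $\Pb_z(\nu\ge n)$, all differences $f(z_k)-f(z_{k-1})$ have norm greater than $\eps$. Fatou's lemma gives
\[
\eps\,\Pb_z(\nu\ge n)\le\beta_n(\F).
\]
Choose $n$ with $\beta_n(\F)\le\eps/2$. The Markov property yields $\Pb_z(\nu\ge ln)\le2^{-l}$ for all $l$. Thus $\Ex_z\nu\le2n$, and $N_{4\eps}(f)\le2n$ by \eqref{count}.

(iii)$\Rightarrow$(i). Let $\sigma_r$ be the first time at which $|B_t|=r$. Given $f$ and $(r_k)$, set $D_k:=\Ex_0\|f(B_{\sigma_{r_k}})-f(B_{\sigma_{r_{k-1}}})\|$. Then $\sum_kD_k\le n\eps+2N_\eps(f)$. Let $h(z):=f(r_kz)$, $s:=r_{k-1}/r_k$, and let $P$ be the Poisson kernel. We have
\[
D_k=\iint P(s\zeta,\eta)\|h(\eta)-h(s\zeta)\|\,dm(\zeta)\,dm(\eta).
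\]
The triangle inequality and the semigroup property of $P$ give
\[
\iint P(s^2\zeta,\eta)\|h(\eta)-h(\zeta)\|\,dm(\zeta)\,dm(\eta)\le2D_k.
\]
The pseudohyperbolic distance between $s$ and $s^2$ is at most $1/3$, so $P(s\zeta,\eta)\le2P(s^2\zeta,\eta)$ by Harnack's inequality. It follows that $\int\|h(s\zeta)-h(\zeta)\|\,dm\le4D_k$. Hence $\alpha_n(\F)\le4\eps+\frac8n\sup_{f\in\F} N_\eps(f)$ for every $\eps>0$.
\end{proof}

\section{Gluing Lemma}
\begin{Th}\label{glue}
Let $F\in H^\infty(L(X_1,X_2))$, $\|F\|\le1$, and let $f\in H^\infty(E)$ satisfy $N:=N_\eps(f)<\infty$. Suppose that on each set
\[
\{z\in\Di\,;\ \|f(z)-f(a)\|<3\eps\},\qquad a\in\Di,
\]
$F$ has a holomorphic left inverse of norm at most $M$, where $M\ge1$. Then $F$ has a left inverse of norm at most $(4M)^{N+2}$.
\end{Th}
\begin{proof}
We keep the notation of subsection \ref{stop} and set $b:=4M$. Let $L_j$ be the local left inverse corresponding to $a=a_j$. It is holomorphic near $\bar U_j\cap\Di$.

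{\em Step 1. Damping factors.} By \eqref{count} the function $u(z):=\Ex_z\nu$ satisfies $0\le u\le N$. In particular, $\nu<\infty$ almost surely. Let $S_j$ be the exit time from $U_j$. The function
\[
v_j(z):=\Ex_z\bigl[1+u(B_{S_j})\,;\ S_j<\sigma\bigr],\qquad z\in U_j,
\]
is bounded, nonnegative and harmonic. By the Markov property, $v_{j(z)}(z)=u(z)$. As $U_j$ is simply connected, there is a holomorphic function $H_j$ on $U_j$ with $|H_j|=b^{-v_j}\le1$.

Suppose that $t_k<\sigma$ and $j=j(B_{t_k})$. Then $|H_j(B_{t_k})|=b^{-u(B_{t_k})}$. By martingale convergence, $H_j(B_t)$ almost surely has a limit as $t\uparrow t_{k+1}$, and
\begin{equation}\label{damp}
\lim_{t\uparrow t_{k+1}}|H_j(B_t)|=b^{-1-u(B_{t_{k+1}})}\qquad\text{if }t_{k+1}<\sigma.
\end{equation}

{\em Step 2. A bounded left inverse along Brownian paths.} Let $B_0=0$. For $t_k\le t<t_{k+1}$ and $j=j(B_{t_k})$ we define inductively
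\begin{equation}\label{process}
G_t:=L_j(B_t)+H_j(B_t)A_k\bigl(I-F(B_t)L_j(B_t)\bigr),
\end{equation}
where
\[
A_0:=0,\qquad A_k:=\frac{G_{t_k-}-L_j(B_{t_k})}{H_j(B_{t_k})},\quad k\ge1.
\]
Since $(I-FL_j)F=0$, we have $G_tF(B_t)=I$ for all $t<\sigma$. Consequently $A_kF(B_{t_k})=0$, and \eqref{process} gives $G_{t_k}=G_{t_k-}$. Thus $G_t$ is continuous on $[0,\sigma)$. It is adapted and takes values in a separable subspace of $L(X_2,X_1)$.

We have $\|I-FL_j\|\le2M$. If $t_{k+1}<\sigma$ and $z:=B_{t_{k+1}}$, then \eqref{damp} implies
\[
\|A_{k+1}\|\le b^{u(z)}\bigl(2M+2Mb^{-1-u(z)}\|A_k\|\bigr)\le2Mb^N+\tfrac12\|A_k\|.
\]
Hence $\|A_k\|\le b^{N+1}$ for all $k$, and
\[
\|G_t\|\le M+2Mb^{N+1}\le b^{N+2}.
\]

On $[t_k,t_{k+1})$ the process $G_t$ is the value at $B_t$ of a bounded holomorphic function on $U_j$ which is known at time $t_k$. So, for a scalar polynomial $p$ and $r<1$, the increments of $p(B_t)G_t$ over each of these intervals, stopped at $\sigma_r$, form a martingale. Summing over $k$ and using bounded convergence, we see that $p(B_{t\wedge\sigma_r})G_{t\wedge\sigma_r}$ is a martingale.

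{\em Step 3. Projection to the disk.} For $0<r<1$ and $l\in\mathbb Z$ set
\[
c_l(r):=\Ex_0\bigl[B_{\sigma_r}^{-l}G_{\sigma_r}\bigr].
\]
By Step 2, $c_l(r)=0$ for $l<0$. Expanding the Poisson kernel we get
\[
G^{(r)}(z):=\sum_{l\ge0}c_l(r)z^l=\Ex_0\bigl[P(z/r,B_{\sigma_r}/r)\,G_{\sigma_r}\bigr],\qquad|z|<r.
\]
Since $B_{\sigma_r}/r$ is uniformly distributed on $\T$, we have $\|G^{(r)}\|\le b^{N+2}$. If $F(z)=\sum_iF_iz^i$, then
\[
\sum_ic_{l-i}(r)F_i=\Ex_0\bigl[B_{\sigma_r}^{-l}G_{\sigma_r}F(B_{\sigma_r})\bigr]=\delta_{l0}I.
\]
Thus $G^{(r)}F=I$ on $r\Di$. Finally, for $l\ge0$ and $r<s<1$ the martingale property gives
\[
s^{2l}c_l(s)-r^{2l}c_l(r)=\Ex_0\bigl[(\bar B_{\sigma_s}^{\,l}-\bar B_{\sigma_r}^{\,l})G_{\sigma_s}\bigr],
\]
which tends to $0$ in norm as $r,s\to1$. So the uniformly bounded functions $G^{(r)}$ converge in norm, locally uniformly on $\Di$. The limit is the required left inverse.
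\end{proof}

\begin{R}\label{module}
{\rm Suppose that $X_1,X_2$ are right Banach modules over a Banach algebra, and that the values of $F$ and of all $L_j$ are module maps. Then so are all $G_t$, and hence the values of the resulting left inverse.}
\end{R}

\section{Proofs of Theorems \ref{estimate} and \ref{local}}
\begin{proof}[Proof of Theorem \ref{estimate}]
Let $\Gamma_a$ be a left inverse of $F(a)$ with $\|\Gamma_a\|\le M$. On the set where $\|F-F(a)\|<1/(2M)$ we have $\|\Gamma_aF-I\|<1/2$. There $(\Gamma_aF)^{-1}\Gamma_a$ is a holomorphic left inverse of $F$ of norm at most $2M$. Apply Theorem \ref{glue} with $f:=F$ and $\eps:=1/(6M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Only sufficiency needs a proof, and we may assume that $\|F\|\le1$. For $x\in M(H^\infty)$ let $U_x$ be the given neighbourhood. Choose finitely many $f_{x,i}\in H^\infty$ whose Gelfand transforms vanish at $x$ and satisfy $\{\max_i|\hat f_{x,i}|<2\}\subset U_x$. Finitely many of the sets $\{\max_i|\hat f_{x,i}|<1\}$ cover $M(H^\infty)$. Let $f:\Di\to\ell^\infty_s$ be the map formed by all the corresponding functions.

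Each set $\{\|f-f(a)\|<1\}$ lies in one of finitely many $U_x$. Also $N_{1/3}(f)<\infty$. Indeed, the square integrable martingale $f(B_{t_k})$ has orthogonal increments in the Euclidean norm, so $\eps^2\Ex_z\nu\le s\|f\|^2$ for every $\eps$, and \eqref{count} applies. It remains to use Theorem \ref{glue}.
\end{proof}

\section{Matrices with Large Corona Constants}
\subsection{A bidiagonal example}\label{chain}
We first show the mechanism in its simplest form. Let $a_k(z):=4z^{3^k}$, and define $F_n(z):\ell^2_n\to\ell^2_{n+1}$ by
\[
F_n(z)\delta_k:=a_k(z)\delta_{k-1}-\delta_k,\qquad1\le k\le n,
\]
where $\delta_k$ are the unit vectors. Left inverses of $F_n(z)$ correspond to linear solution operators $y\mapsto p$ of the transposed system
\[
a_kp_{k-1}-p_k=y_k,\qquad1\le k\le n.
\]
Fix $z$. Let $j$ be the least index with $|a_j|<2$, and $j:=n+1$ if there is none. Then $|a_k|\le1/2$ for $k>j$. Put $p_{j-1}:=0$ and solve backwards and forwards from there. We get $|p_{k-1}|\le(|y_k|+|p_k|)/2$ for $k<j$, and $|p_k|\le|y_k|+|p_{k-1}|/2$ for $k\ge j$. So $F_n$ satisfies the corona condition with constant $2$.

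On the other hand, a holomorphic solution for $y=\delta_1$ has $p_1(0)=-1$ and $p_n=a_n\cdots a_2p_1$. Hence every left inverse of $F_n$ has norm at least $4^{n-1}$.

\subsection{Matrices indexed by a tree}
In a general class a linear functional may detect an oscillation of $f$ only on a small part of the circle, and we have no control of it elsewhere. We deal with the first difficulty by replacing the chain of indices with a tree, and with the second by averaging over independent rotations attached to the vertices.

\begin{Th}\label{tree}
Let $\K$ be an admissible class such that $\beta_n(\K)\not\to0$. Then there is $M$ with the following property. For every $C\ge1$ there are $d$ and $F\in\K(L(\ell^1_d,\ell^1_{d+1}))$ such that $F$ satisfies the corona condition with constant $M$ and has no left inverse of norm at most $C$.
\end{Th}
\begin{proof}
Fix $\eps\in(0,1)$ such that $\beta_n(\K)>2\eps$ for infinitely many $n$. We set $c:=\eps/4$ and will obtain $M=18/c^2$. Given $C$, choose an integer $s$ with
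\begin{equation}\label{choice}
3^{-2s/5}C<1/10.
\end{equation}
All increments in the definition of $\beta_n$ are at most $2$. So for some $n$ there are $f\in\K(E)$, a $\Di$-valued $w\in\A_n(\Co)$, and a set $S\subset\{1,\dots,n\}$ of cardinality $s$, such that $g:=f\circ w$ satisfies $\|d_kg\|_1>\eps$ for $k\in S$.

{\em Step 1. Functionals.} For $k\in S$ a partition of unity gives a continuous $\xi:\T^k\to E^*$ with $\|\xi\|\le1$ and $|\int\langle\xi,d_kg\rangle|>\eps$. Multiply it by a scalar so that the integral equals $\eps$, and subtract its mean in $\tau_k$. We obtain a continuous $\xi_k:\T^k\to E^*$ such that
\begin{equation}\label{xi}
\|\xi_k\|\le2,\qquad\int_\T\xi_k\,dm(\tau_k)=0,\qquad\int\langle\xi_k,g_k\rangle=\eps.
\end{equation}

Choose an even number $q$ so large that $\|g_k(\tau)-g_k(\tau')\|\le\eps/16$ for all $k$ whenever $\max_j|\tau_j-\tau_j'|\le\pi/q$. Let $J_1,\dots,J_q\subset\T$ be disjoint closed arcs of equal length with midpoints $\eta_1,\dots,\eta_q$, and let $I_i\subset J_i$ be strictly smaller concentric closed arcs of equal length. We take them so long that
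\begin{equation}\label{arcs}
(q\,m(I_1))^n>1-\frac1{10C}.
\end{equation}
For $1\le i\le q$, $1\le k\le n$, choose continuous functions $\rho_{ik}:\T\to[0,1]$, equal to $1$ on $I_i$ and to $0$ outside $J_i$, such that $\rho_{ik}=1$ on ${\rm supp}\,\rho_{i,k+1}$ for $k<n$. Extend them by $0$ to $\Di$.

{\em Step 2. Random rotations.} Let $W_k:=\{1,\dots,q\}^k$, $0\le k\le n$, be the set of words of length $k$. For $v=(i_1,\dots,i_k)$ we write $v|j$ for its initial segment of length $j$, and set
\[
\chi_v(\zeta):=\prod_{j=1}^k\rho_{i_jk}(\zeta_j),\qquad\zeta\in\Delta_n.
\]
For the empty word $\chi_\emptyset:=1$. We call $v$ {\em active at $\zeta$} if $\chi_v(\zeta)\ne0$. At most one word of each length is active. If $v$ is active, then $\chi_{v'}(\zeta)=1$ for every proper initial segment $v'$ of $v$. Thus the active words are the initial segments $v_0=\emptyset,v_1,\dots,v_l$ of a single word.

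Let $\Omega$ be the torus with coordinates $\omega_v$, $v\in W_0\cup\dots\cup W_{n-1}$, and with Haar measure $d\omega$. Define $\Phi_\omega$ on $\Delta_n$ by
\[
(\Phi_\omega(\zeta))_k:=\zeta_k\sum_{v\in W_{k-1}}\omega_v\chi_v(\zeta),\qquad1\le k\le n.
\]
In terms of the active words,
\begin{equation}\label{Phi}
\Phi_\omega(\zeta)=\bigl(\omega_{v_0}\zeta_1,\dots,\omega_{v_{l-1}}\zeta_l,\ \omega_{v_l}\chi_{v_l}(\zeta)\zeta_{l+1},\ 0,\dots,0\bigr),
\end{equation}
where only the first $n$ entries are present if $l=n$. Here $\zeta_1,\dots,\zeta_l\in\T$, so $\Phi_\omega(\zeta)\in\Delta_n$.

The map $(\omega,\zeta)\mapsto\Phi_\omega(\zeta)$ is continuous. Indeed, its $k$-th coordinate is bounded by $|\zeta_k|$, and on the relatively open set $\{\zeta_k\ne0\}$ the preceding coordinates of $\zeta$ lie in $\T$, where all $\rho_{ij}$ are continuous. On a disk \eqref{disks} the map $\Phi_\omega$ is either constant or a linear map into another such disk. Therefore $w\circ\Phi_\omega\in\A_n(\Co)$.

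Let $V$ be the set of words with lengths in $S\cup\{0\}$, and let $V':=V\setminus\{\emptyset\}$. For $u\in V'$ let $u^-$ be the longest proper initial segment of $u$ that belongs to $V$. For $u=(i_1,\dots,i_k)\in V'$ we set
\[
\xi_u(\omega):=\xi_k\bigl(\omega_{u|0}\,\eta_{i_1},\dots,\omega_{u|(k-1)}\,\eta_{i_k}\bigr),
\]
\begin{equation}\label{xu}
x_u(\zeta):=\int_\Omega\bigl\langle\xi_u(\omega),g(\Phi_\omega(\zeta))\bigr\rangle\,d\omega.
\end{equation}
Clearly $|x_u|\le2$.

\begin{Lm}\label{localize}
Let $\zeta\in\Delta_n$ and $u\in V'$.
\begin{itemize}
\item[(1)] If $u^-$ is not active at $\zeta$, then $x_u(\zeta)=0$.
\item[(2)] If $u$ is active at $\zeta$, then $|x_u(\zeta)-\eps|\le\eps/8$.
\end{itemize}
\end{Lm}
\begin{proof}
Let $u=(i_1,\dots,i_k)$.

(1) The word $u|(k-1)$ is not active either. By \eqref{Phi}, $\Phi_\omega(\zeta)$ does not depend on $\omega_{u|(k-1)}$. Integration in this variable gives $0$ by \eqref{xi}.

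(2) Here $u=v_k$. The variables $\omega_{v_j}$, $j\ge k$, do not enter $\xi_u$. Integrate in them, starting from the last one. By the mean value property this replaces $g(\Phi_\omega(\zeta))$ by $g_k(\omega_{v_0}\zeta_1,\dots,\omega_{v_{k-1}}\zeta_k)$. Since $|\zeta_j-\eta_{i_j}|\le\pi/q$, replacing each $\zeta_j$ by $\eta_{i_j}$ changes the integral by at most $\eps/8$. The resulting integral equals $\eps$ by \eqref{xi}.
\end{proof}

{\em Step 3. The corona condition.} For $x=(x_u)_{u\in V'}$ define an operator $Q(x):\ell^1(V')\to\ell^1(V)$ by
\[
Q(x)\delta_u:=x_u\delta_{u^-}-c\,\delta_u.
\]
Then $\|Q(x)-Q(x')\|=\max_u|x_u-x_u'|$. The transposed system is
\begin{equation}\label{system}
x_up_{u^-}-c\,p_u=y_u,\qquad u\in V'.
\end{equation}

Take $x=x(\zeta)$, and let $u_0=\emptyset,u_1,\dots,u_r$ be the words of $V$ active at $\zeta$, in order of length. Then $u_i^-=u_{i-1}$, and $|x_{u_i}|\ge2c$ for $i\ge1$ by Lemma \ref{localize}\,(2). Put $p_{u_r}:=0$ and use the equations with $u=u_r,\dots,u_1$ to find $p_{u_{r-1}},\dots,p_{u_0}$. By induction $|p_{u_i}|\le\|y\|_\infty/c$. For all other $u$, in order of length, put $p_u:=(x_up_{u^-}-y_u)/c$. By Lemma \ref{localize}\,(1) the term $x_up_{u^-}$ vanishes unless $u^-$ is one of the $u_i$. Hence $|p_u|\le3\|y\|_\infty/c^2$. This solution is linear in $y$. So for every $\zeta\in\Delta_n$ the operator $Q(x(\zeta))$ has a left inverse of norm at most $3/c^2$.

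{\em Step 4. Passage to the disk.} The integrand in \eqref{xu} is continuous on the compact set $\Omega\times\Delta_n$. Thus the functions $x_u$ are simultaneously and uniformly approximable by Riemann sums, with finitely many nodes $\omega^j\in\Omega$ and weights $\lambda_j\ge0$, $\sum_j\lambda_j=1$. Apply Lemma \ref{unfold} to each $w\circ\Phi_{\omega^j}$. For every sufficiently large $R$ we obtain polynomials $\varphi_j:\bar\Di\to\Di$ such that the functions
\[
\tilde x_u(z):=\sum_j\lambda_j\bigl\langle\xi_u(\omega^j),f(\varphi_j(z))\bigr\rangle
\]
satisfy
\begin{equation}\label{close}
|\tilde x_u(z)-x_u(\pi_R(z))|\le c^2/6<\eps/8,\qquad z\in\bar\Di,\quad u\in V'.
\end{equation}
We set
\[
F(z):=\tfrac13Q(\tilde x(z)).
\]
Then $F=\sum_j\lambda_jA_j\circ f\circ\varphi_j$, where each affine map $A_j$ has constant term of norm $c/3$ and linear part of norm at most $2/3$. Hence $F$ belongs to $\K$, with $d=\#V'$. By Step 3, \eqref{close} and the Neumann series, $F$ satisfies the corona condition with constant $18/c^2$.

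Consider the points $z\in\T$ for which all coordinates of $\pi_R(z)$ lie in $\bigcup_iI_i$. Divide them into two sets $E_0$ and $E_1$ according to whether the first coordinate lies in an arc with an even or an odd index. As $R\to\infty$, both $m(E_0)$ and $m(E_1)$ tend to $\frac12(q\,m(I_1))^n$. By \eqref{arcs} we may fix $R$ so that
\begin{equation}\label{measures}
m(E_0)\ge\frac25,\qquad m(E_1)\ge\frac25,\qquad m\bigl(\T\setminus(E_0\cup E_1)\bigr)\le\frac1{10C}.
\end{equation}

{\em Step 5. The lower bound.} Suppose that $F$ has a left inverse of norm at most $C$. Let $y_u:=1$ if $u$ has length $\min S$ and an odd first letter, and let $y_u:=0$ otherwise. Transposing the left inverse, we find functions $p_u\in H^\infty$, $\|p_u\|\le C$, that solve \eqref{system} with $x=\tilde x(z)$. The equations also hold for the boundary values a.e. on $\T$.

Let $z\in E_0\cup E_1$. A word of length $n$ is active at $\pi_R(z)$, so there are exactly $s$ active words $u_1,\dots,u_s$ in $V'$. By Lemma \ref{localize}\,(2) and \eqref{close}, $|\tilde x_{u_i}(z)-\eps|\le\eps/4$. In particular,
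\[
|\tilde x_{u_i}(z)|\ge3c,\qquad{\rm Re}\,\frac1{\tilde x_{u_i}(z)}\ge\frac4{5\eps}\ge\frac45.
\]
For $i\ge2$ we have $y_{u_i}=0$, so $|p_{u_{i-1}}(z)|\le|p_{u_i}(z)|/3$. The equation with $u=u_1$ now gives
\[
\Bigl|p_\emptyset(z)-\frac{y_{u_1}}{\tilde x_{u_1}(z)}\Bigr|\le3^{-s}C.
\]
Thus $|p_\emptyset|\le3^{-s}C$ a.e. on $E_0$, and ${\rm Re}\,p_\emptyset\ge\frac45-3^{-s}C$ a.e. on $E_1$. From Jensen's inequality, \eqref{measures} and \eqref{choice} we get
\[
|p_\emptyset(0)|\le3^{-2s/5}C<\frac1{10}.
\]
The mean value property gives instead
\[
{\rm Re}\,p_\emptyset(0)\ge\frac45\cdot\frac25-3^{-s}C-\frac1{10}>\frac1{10}.
\]
This contradiction proves the theorem.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{maximal}}
\begin{proof}[Proof of Theorem \ref{main}]
The implication (a)$\Rightarrow$(b) is trivial. If (b) holds, then $\beta_n(\K)\to0$ by Theorem \ref{tree}, and Proposition \ref{equiv} gives (c). If (c) holds, then $N_{1/(6M)}$ is bounded on $\K$ by the same proposition, and Theorem \ref{estimate} gives (a).
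\end{proof}

\begin{proof}[Proof of Corollary \ref{maximal}]
For $f\in H^\infty(E)$ let $\F_f$ be the family of all $f\circ\varphi$. Conformal invariance of Brownian motion gives $N_\eps(f\circ\varphi)\le N_\eps(f)$. By Proposition \ref{equiv} and homogeneity, $f\in H^\infty_{\rm Fat}(E)$ if and only if $\alpha_n(\F_f)\to0$. The maps $f\mapsto\alpha_n(\F_f)$ are seminorms bounded by $2\|f\|$, so $H^\infty_{\rm Fat}(E)$ is a closed subspace.

Suppose that $\|f\|\le1$ and $f(\Di)$ is relatively compact. Given $\eta>0$, choose functionals $\xi_1,\dots,\xi_s$ of norm one such that $\|x-y\|\le\eta+\max_i|\xi_i(x-y)|$ for $x,y\in f(\Di)$. Orthogonality of scalar martingale differences yields $\beta_n(\F_f)\le\eta+\sqrt{s/n}$. Hence $f\in H^\infty_{\rm Fat}(E)$.

The second assertion follows from Theorem \ref{estimate}. For the last one, note that the admissible class generated by $f$ has the same numbers $\alpha_n$ as $\F_f$, and apply Theorem \ref{main}.
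\end{proof}

\section{Proofs of Theorem \ref{spaces} and Corollaries \ref{examples} and \ref{algebras}}
\begin{Lm}\label{ell1}
$\beta_n(\ell^1(Z))\le4\beta_n(Z)+2/\sqrt n$.
\end{Lm}
\begin{proof}
Let $b_n:=n\beta_n(Z)$; this sequence is nondecreasing. It suffices to prove that
\begin{equation}\label{H1}
\sum_{k=1}^n\|d_kg\|_1\le(4b_n+2\sqrt n)\|g\|_1,\qquad g\in\A_n(Z),
\end{equation}
and to sum over the coordinates of $\ell^1(Z)$.

Given $\eta>0$, choose a real trigonometric polynomial $u$ with $e^{2u}\ge\|g(\cdot)\|$ on $\T^n$ and $\int e^{2u}\le\|g\|_1+\eta$. Set $h:=\exp u^\sharp$ and $g':=g/h^2$. Then $g'$ lies in the unit ball of $\A_n(Z)$, and
\[
d_kg=(h_k+h_{k-1})(d_kh)\,g_k'+h_{k-1}^2\,d_kg'.
\]
By the Cauchy--Schwarz inequality and orthogonality, the $L^1$ norms of the first terms add up to at most $2\sqrt n\|h\|_2^2$. For the second terms let $\mu_j:=\max_{i\le j}|h_i|^2$ and $\mu_{-1}:=0$. For fixed $\tau_1,\dots,\tau_j$ the function $g'$ is in the unit ball of $\A_{n-j}(Z)$ in the remaining variables. Therefore
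\[
\sum_{k=1}^n\int\mu_{k-1}\|d_kg'\|=\sum_{j=0}^{n-1}\int(\mu_j-\mu_{j-1})\sum_{k>j}\|d_kg'\|\le b_n\int\mu_{n-1}.
\]
By Doob's inequality this is at most $4b_n\|h\|_2^2$. Since $\|h\|_2^2\le\|g\|_1+\eta$, we obtain \eqref{H1}.
\end{proof}

The next lemma combines a sequence of finite-dimensional examples into one.

\begin{Lm}\label{sum}
Let $F_n$, $n\ge1$, be bounded holomorphic matrix functions such that $F_n$ has no left inverse of norm at most $n$. There are holomorphic maps $\varphi_n:\Di\to\Di$ with $\sum_n|\varphi_n|\le2$ such that $F_n\circ\varphi_n$ has no left inverse of norm at most $n$.
\end{Lm}
\begin{proof}
Choose points $\zeta_n\in\T$ with disjoint neighbourhoods $O_n$. Let $h_n$ be a power of $(1+\bar\zeta_nz)/2$ such that $|h_n|\le2^{-n}$ on $\Di\setminus O_n$. We take $\varphi_n:=h_nb_a$, where $b_a(z):=(a-z)/(1-\bar az)$ and $a\in\Di$ is close to $\zeta_n$. As $a\to\zeta_n$,
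\[
\varphi_n(b_a(z))=z\,h_n(b_a(z))\to z.
\]
If $F_n\circ\varphi_n$ had left inverses $G_a$ of norm at most $n$ for a sequence $a\to\zeta_n$, then a normal limit of $G_a\circ b_a$ would be such an inverse for $F_n$. So every $a$ sufficiently close to $\zeta_n$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spaces}]
Suppose that $Z$ satisfies the uniform Fatou theorem. By Proposition \ref{equiv} and Lemma \ref{ell1}, so does $\ell^1(Z)$. Hence every $F$ factoring through $\ell^1(Z)$ belongs to $H^\infty_{\rm Fat}$, and Corollary \ref{maximal} applies.

Suppose that it does not. Apply Theorem \ref{main} to the admissible class generated by the unit ball of $H^\infty(Z)$. We get matrix functions
\[
F_n=\sum_j\lambda_{nj}(a_{nj}+T_{nj}\circ f_{nj}),\qquad\|T_{nj}\|\le1,\quad\|f_{nj}\|_{H^\infty(Z)}\le1,
\]
acting between finite-dimensional $\ell^1$ spaces; the sums are finite convex combinations. They satisfy the corona condition with a common constant, and $F_n$ has no left inverse of norm at most $n$.

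With $\varphi_n$ from Lemma \ref{sum}, let $F:=\bigoplus_nF_n\circ\varphi_n$ act between the $\ell^1$ sums of these spaces. Then $F$ satisfies the corona condition. It has no left inverse, because the diagonal blocks of one would be uniformly bounded left inverses of the functions $F_n\circ\varphi_n$. By the Schwarz lemma,
\[
f:=\bigl(\lambda_{nj}(f_{nj}\circ\varphi_n-f_{nj}(0))\bigr)_{n,j}
\]
belongs to $H^\infty(\ell^1(Z))$ and has norm at most $4$. Finally,
\[
F=\bigoplus_nF_n(0)+T\circ f,\qquad T\bigl((x_{nj})\bigr):=\bigoplus_n\sum_jT_{nj}x_{nj}.
\]
Thus $F$ factors through $\ell^1(Z)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples}]
For (1)--(3) it suffices to check that $\beta_n(Z)\to0$. Estimates of this kind belong to the theory of Hardy convexity, see \cite{HP}, \cite{X}.

(1) By Pisier's theorem \cite{P} there are $q<\infty$ and $K$ such that $\sum_k\|d_kg\|_q^q\le K\|g\|_q^q$ for all $Z$-valued martingales. So $\beta_n(Z)=O(n^{-1/q})$.

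(2) Haagerup and Pisier \cite{HP} proved that, with an absolute constant $c>0$,
\[
\|h(0)\|^2+c\,\|h-h(0)\|_{H^1}^2\le\|h\|_{H^1}^2,\qquad h\in H^1(Z).
\]
Apply this in the variable $\tau_k$, take square roots and integrate in the other variables. Minkowski's inequality gives $\|g_{k-1}\|_1^2+c\|d_kg\|_1^2\le\|g_k\|_1^2$. Hence $\beta_n(Z)\le(cn)^{-1/2}$.

(3) The lattice $Z$ is $q$-concave for some $q<\infty$. Its $2$-convexification $Z^{(2)}$ is then $2$-convex and $2q$-concave, hence superreflexive; see \cite[\S\S1.d, 1.f]{LT}. Let $g$ be a trigonometric polynomial in the unit ball of $\A_n(Z)$. Identify the lattice ideal generated by its coefficients with a space $C(K)$. With the norm $\bigl\||x|^2\bigr\|_Z^{1/2}$ this space is a sublattice of $Z^{(2)}$, and $\|xy\|_Z\le\|x\|_{Z^{(2)}}\|y\|_{Z^{(2)}}$.

Take a positive constant function $\eta\in C(K)$ with $\|\eta\|_Z\le1$. Choose a real trigonometric polynomial $u$ with values in $C(K)$ such that
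\[
\tfrac12(|g|+\eta)\le e^{2u}\le2(|g|+\eta)\quad\text{on }\T^n.
\]
Then $h:=\exp u^\sharp$ and $h':=g/h$ belong to $\A_n(Z^{(2)})$ and have norms at most $2$. Since $g=hh'$, we have $\|d_kg\|_1\le2\|d_kh\|_1+2\|d_kh'\|_1$. Thus $\beta_n(Z)\le8\beta_n(Z^{(2)})$, and (1) applies.

Now let $Z$ have no finite cotype. By the Maurey--Pisier theorem \cite{MP}, each of its finite-codimensional subspaces contains $2$-isomorphic copies of all $\ell^\infty_n$. Mazur's construction gives such copies forming a Schauder decomposition of their closed span. Extending the coordinate functionals by the Hahn--Banach theorem, we obtain uniformly bounded operators $i_n:\ell^\infty_n\to Z$ and $P_n:Z\to\ell^\infty_n$ with $P_ni_n=I$ and $P_ni_k=0$ for $k\ne n$.

The matrices of subsection \ref{chain} have the form $F_n=F_n(0)+T_n\circ f_n$, where $f_n(z):=(z^{3^k})_{k\le n}\in\ell^\infty_n$ and $\|T_n\|=4$. Apply Lemma \ref{sum} to them for $n\ge2$. The orthogonal sum $F:=\bigoplus_nF_n\circ\varphi_n$ satisfies the corona condition and has no left inverse. It factors through $Z$, with $f:=\sum_ni_n\circ f_n\circ\varphi_n$ and $T:=\bigoplus_nT_nP_n$.
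\end{proof}

\begin{proof}[Proof of Corollary \ref{algebras}]
Define $F(z):\mathfrak A\to\mathfrak A^k$ by $F(z)x:=(f_1(z)x,\dots,f_k(z)x)$. This function belongs to $H^\infty_{\rm Fat}$. Its values have uniformly bounded left inverses that are maps of right $\mathfrak A$-modules. The local inverses used in the proof of Theorem \ref{estimate} are then module maps as well. By Remark \ref{module}, $F$ has a left inverse $G$ whose values are module maps. Such a $G$ has the form $G(z)(x_1,\dots,x_k)=\sum_ig_i(z)x_i$ with $g_i\in H^\infty(\mathfrak A)$, and $GF=I$ means that $\sum_ig_if_i=1$.
\end{proof}

\end{document}
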